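# The total length of an evolving genealogy: an integral test and a universal fluctuation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two population models with binary branching, the compensated total length of the genealogy is known to converge to a stationary càdlàg process. We determine what happens for an arbitrary Λ-coalescent, with no regularity assumption on Λ. The compensated length process exists if and only if an explicit integral converges. It then has a càdlàg version if and only if Λ has an atom at 0 and none at 1. If the integral diverges and there is no dust, the length is asymptotically an explicit moving average of the Lévy process of reproduction events. A special case proves a conjecture of Kersting and Wakolbinger. We also give a necessary and sufficient condition for the Bi–Delmas length to exist in a stationary branching population with general branching mechanism.

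## 1. Introduction

The total length of a genealogical tree governs the number of neutral mutations in a sample. We ask how it fluctuates, at a fixed time and as the population evolves.

### 1.1 Previous results

Write $L_n$ for the length of the genealogy of $n$ individuals, and $\varphi=(1+\sqrt5)/2$.

* **Binary branching.** Pfaffelhuber, Wakolbinger and Weisshaupt [PWW] constructed the compensated length of the evolving Kingman coalescent as a stationary càdlàg process. Bi and Delmas [BD] did the same for the stationary quadratic continuous-state branching population.
* **General Λ.** A law of large numbers for $L_n$ was proved by Berestycki, Berestycki and Limic [BBL2] for coalescents that come down from infinity, and by Diehl and Kersting [DK] for all dust-free ones. With dust, $L_n/n$ has a random limit [M].
* **Fluctuations in special families.** For the Bolthausen–Sznitman coalescent see [DIMR] and, for the evolution in time, [S2]. For Beta$(2-\alpha,\alpha)$-coalescents with $1<\alpha<2$, Kersting [K], following partial results in [DDS], found a stable limit when $\alpha\le\varphi$ and convergence in law without rescaling when $\alpha>\varphi$. Kersting, Schweinsberg and Wakolbinger [KSW] treated the evolving Beta-coalescent for $\alpha<\varphi$.
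* **A conjecture.** Kersting and Wakolbinger [KW, §2.3] conjectured a precise stable limit for every regularly varying coalescent of index $1<\alpha<\varphi$.

To my knowledge, no fluctuation theorem was available for general dust-free Λ.

### 1.2 The model

Let Λ be a finite nonzero measure on $[0,1]$, with total mass $|\Lambda|$. Put $a=\Lambda(\{0\})$ and $\nu(dx)=x^{-2}\Lambda(dx)$ on $(0,1]$. The measure is *dust-free* if $a>0$ or $\int x\,\nu(dx)=\infty$.

We use the stationary lookdown population of Donnelly and Kurtz [DoK]. Let Π be a Poisson measure of atoms $(t,x,A)$, with $t\in\mathbb R$ and $A\subset\mathbb N$, of intensity $dt\,\rho(dx,dA)$, where
$$\rho=\nu(dx)\,\mathrm{Ber}_x(dA)+a\sum_{i<j}\delta_{(0,\{i,j\})}.$$
Under $\mathrm{Ber}_x$ each integer belongs to $A$ independently with probability $x$. Write $\tilde\Pi$ for the compensated measure. Going backwards through an atom, the ancestors of levels $1,\dots,k$ occupy levels $1,\dots,k-J$, where
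$$J=J(k,A)=(|A\cap\{1,\dots,k\}|-1)_+ .$$
Let $N^{n,s}_t$ be the number obtained from $n$ by going backwards through the atoms in $(s-t,s]$. It is nondecreasing in $n$. As a function of $t$ it is the block-counting process of the Λ-coalescent. The length of the genealogy of the first $n$ levels at time $s$ is
$$L_n(s)=\int_0^\infty N_t^{n,s}\,1\{N_t^{n,s}\ge2\}\,dt,\qquad L_n=L_n(0).$$

Define, for $q\ge1$ and $\lambda\ge0$,
$$\mu(q)=\tfrac a2q(q-1)+\int\big(qx-1+(1-x)^q\big)\nu(dx),\qquad h(\lambda)=a\lambda^2+\int(1\wedge\lambda^2x^2)\,\nu(dx).$$
Thus $\mu(k)=\int J\,d\rho$ is the rate of decrease of $k$ lineages, and $h(k)$ is comparable to their total merger rate. For $q\ge2$ put
$$\ell(q)=\frac q{\mu(q)},\qquad g(q)=\frac{q(q-1)}{\mu(q)},\qquad f(q)=\int_2^q\ell(u)\,du,$$
and set $\ell=g=0$ on $[1,2)$. By Schweinsberg's theorem [S1], if $\int^\infty dq/\mu(q)<\infty$, then $N_t^{\infty,s}=\sup_nN_t^{n,s}$ is a.s. finite for $t>0$.

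### 1.3 Results

**Theorem 1 (integral test).** *For every Λ the following are equivalent.*

1. *The following integral is finite:*
$$\int_2^\infty\frac{h(g(q))}{\mu(q)}\,dq<\infty. \tag{T}$$
2. *There are constants $c_n$ and a stationary real process $W$ such that $L_n(s)-c_n\to W(s)$ in probability for every $s$.*
3. *For some constants $b_n$, the sequence $L_n-b_n$ is tight along a subsequence.*

Condition (T) always holds when $a>0$.

**Theorem 2 (paths).** *Assume (T). Then $W$ has a càdlàg version if and only if $\Lambda(\{0\})>0$ and $\Lambda(\{1\})=0$. In that case, almost surely, $L_n(s)-f(n)$ converges for all $s$ simultaneously to a càdlàg limit. If $\Lambda(\{0\})=0$, every version of $W$ is a.s. unbounded below on every open interval.*

To describe what happens when (T) fails, let $X$ be the centred Lévy process with $X_t-X_u=\int_{(u,t]}x\,d\tilde\Pi$. Let $v_n$ solve $v_n'=-\mu(v_n)$, $v_n(0)=n$. For $\sigma>0$ define
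$$I_n(\sigma)=\int_2^n\frac{h(g(q)/\sigma)}{\mu(q)}\,dq=\int_0^\infty h\big(g(v_n(t))/\sigma\big)\,dt,\qquad B(q)=\int(g(q)x-\sigma)_+\,\nu(dx),$$
$$c_n=\int_2^n\frac{q\,\ell(q)}{q-B(q)}\,dq,\qquad d_n=\int_2^n\frac{B(q)}{\mu(q)}\,dq,\qquad Y_n(s)=\int_{-\infty}^s g(v_n(s-t))\,dX_t+d_n .$$

**Theorem 3 (fluctuations).** *Let Λ be dust-free and suppose that (T) fails. The following statements hold along any subsequence, with $\sigma=\sigma_n$ in the definitions above.*

*(a) If $I_n(\sigma_n)$ is bounded, then $\sigma_n\to\infty$, $c_n$ is well defined for large $n$, and for every $s$*
$$L_n(s)=c_n-Y_n(s)+o_P\big(\sigma_n+|Y_n(s)|\big).$$

*(b) One can choose $\sigma_n$ with $I_n(\sigma_n)=1$. For this choice there are no constants $b_n$ such that $(L_n-b_n)/\sigma_n\to0$ in probability.*

*(c) If $(L_n-b_n)/\sigma_n$ is tight for some $b_n$ and $\sigma_n>0$, then $I_n(\sigma_n)$ is bounded, $Y_n(s)/\sigma_n$ is tight, and the error in (a) is $o_P(\sigma_n)$.*

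So in this regime every limit theorem for the length, at one or several times, is a limit theorem for the moving average $Y_n$. In particular, every limit law is infinitely divisible, with Lévy measure carried by the negative half-line.

**Corollary 4.** *Let Λ be dust-free with $a=0$. Suppose that $\bar\nu(x)=\nu((x,1])=x^{-\alpha}\mathsf L(1/x)$, where $1\le\alpha<2$ and $\mathsf L$ is slowly varying. Let $\mathcal S$ be a two-sided stable Lévy process with Lévy measure $\alpha y^{-1-\alpha}dy$ on $(0,\infty)$, centred if $\alpha>1$.*

*(a) Let $\alpha<\varphi$. Choose $x_n$ with $\ell(n)\bar\nu(x_n)\to1$. For suitable $b_n$, in finite-dimensional distributions,*
$$\frac{L_n(\ell(n)s)-b_n}{g(n)x_n}\ \Longrightarrow\ -\int_{-\infty}^s g_\alpha(s-t)\,d\mathcal S_t,$$
*where $g_\alpha(t)=(1+(\alpha-1)t)^{-(2-\alpha)/(\alpha-1)}$ and $g_1(t)=e^{-t}$. If $\alpha>1$, one can take $b_n=f(n)$.*

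*(b) If $\alpha>\varphi$, then $L_n(s)-f(n)$ converges in probability.*

*(c) If $\alpha=\varphi$, the conclusion of (b) holds if and only if*
$$\int^\infty\frac{\mathsf L\big(q^{2-\varphi}/\mathsf L(q)\big)}{\mathsf L(q)^{1+\varphi}}\,\frac{dq}q<\infty .$$
*Otherwise $(L_n-f(n))/\sigma_n\Rightarrow-(1-\varphi/2)^{1/\varphi}\mathcal S_1$, where $I_n(\sigma_n)=1$.*

The one-dimensional marginal in (a), for $\alpha>1$, is the Kersting–Wakolbinger conjecture. Both cases of (c) occur: for $\mathsf L(q)\sim(\log q)^p$ the integral converges exactly when $p>1/\varphi$.

Finally, consider the stationary branching population $Z$ of Chen and Delmas [CD], with mechanism
$$\Psi(\lambda)=b\lambda+\Psi_0(\lambda),\qquad \Psi_0(\lambda)=\beta\lambda^2+\int(e^{-\lambda x}-1+\lambda x)\,\pi(dx).$$
We make their standing assumptions: $b>0$, $\beta\ge0$, $\int(x\wedge x^2)\pi(dx)<\infty$, $\int_1^\infty x\log x\,\pi(dx)<\infty$ and $\int^\infty d\lambda/\Psi(\lambda)<\infty$. Define $c(r)$ by $\int_{c(r)}^\infty d\lambda/\Psi(\lambda)=r$. Let $\mathcal M_r$ be the number of ancestors at time $-r$ of the population at time 0, excluding the immortal line. The compensated length of [BD] is
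$$\mathcal L_\varepsilon=\int_\varepsilon^\infty\big(\mathcal M_r-c(r)Z_0\big)\,dr .$$

**Theorem 5 (branching populations).** *Put $\gamma(r)=\int_r^1c(u)\,du$. If $\int_0^1\Psi(\gamma(r))\,dr<\infty$, then $\mathcal L_\varepsilon$ converges a.s. to a finite limit as $\varepsilon\downarrow0$. Otherwise $\mathcal L_\varepsilon$ is not tight along any sequence $\varepsilon\downarrow0$.*

For $\Psi_0(\lambda)=\lambda^\alpha$ with $1<\alpha<2$, we have $\gamma(r)\asymp r^{-(2-\alpha)/(\alpha-1)}$ near 0, so the condition is again $\alpha>\varphi$. For $\alpha=2$ we recover the almost sure convergence in [BD].

**Method.** The comparison with $v_n$ and the use of $f$ as a test function go back to [BBL1, BBL2]. Poisson integral approximations in stable regimes appear in [S2, KSW, LT]. Two further ingredients remove all regularity assumptions. One is a test function adapted to the scale σ, which gives the exact decomposition (6). The other is Lemma 6(ii), which shows that the sampling noise within reproduction events is negligible whenever the fluctuations diverge.

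## 2. Analytic estimates

In Sections 2–4, Λ is dust-free. The letter $C$ denotes constants that may change from line to line.

Taylor's formula gives, for $q\geq2$,
$$qx-1+(1-x)^q=q(q-1)x^2\int_0^1(1-y)(1-xy)^{q-2}\,dy. \tag{1}$$
Hence $g$ is nondecreasing, with limit $2/a\in(0,\infty]$. The function μ is convex and $\mu(1)=0$, so $g(q)/q$ and $\ell(q)$ are nonincreasing on $[2,\infty)$. It follows that, almost everywhere on this interval,
$$0\le g'(q)\le g(q)/q,\qquad -2\ell(q)/q\le\ell'(q)\le0 .$$
The function $h$ is nondecreasing, while $h(\lambda)/\lambda^2$ is nonincreasing and at most $|\Lambda|$. Absence of dust gives $\ell(\infty)=0$ and $h(\infty)=\infty$.

Put $m(\lambda)=\int_0^\lambda h(u)u^{-2}du$. Since $\int_0^\lambda(1\wedge u^2x^2)u^{-2}du\ge x\wedge\lambda x^2$,
$$\frac1{\ell(q)}\le m(q)\quad(q\ge2),\qquad \int_{x>1/\lambda}x\,\nu(dx)\le m(\lambda). \tag{2}$$
The two monotonicity properties of $h$ give, for all $K,\lambda,p>0$,
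$$m(\lambda)\le m(K)+\frac{h(\lambda)}K,\qquad m(p)\le m(\lambda)+\frac{p\,h(\lambda)}{\lambda^2}. \tag{3}$$
In particular $m(\lambda)=o(h(\lambda))$ as $\lambda\to\infty$.

**Lemma 6.** *Fix $\bar I<\infty$. As $\sigma\to\infty$, uniformly over all $n\ge4$ with $I_n(\sigma)\le\bar I$:*

*(i) $B(q)/q$ and $B'(q)$ tend to 0 uniformly on $[2,n]$ (the derivative almost everywhere);*

*(ii) $\int_2^n\ell(q)^2\,dq=o(\sigma^2)$;*

*(iii) for fixed $\varepsilon>0$, $v_n(\varepsilon)=O(\sigma)$, $g(v_n(\varepsilon))=o(\sigma)$ and $\int_\varepsilon^\infty g(v_n(t))^2dt=o(\sigma^2)$.*

*Proof.* Write $\lambda=\lambda(q)=g(q)/\sigma$ and $i(q)=\ell(q)h(\lambda)$, so that $I_n(\sigma)=\int_2^ni(q)\,dq/q$. The function $i$ varies by a bounded factor on any interval $[p,2p]\subset[2,n]$. Therefore $i\le i_*:=C\bar I$ on $[2,n]$.

(i) The function $B$ is nondecreasing and locally Lipschitz, and it vanishes where $\lambda\le1$. By (2) and (3), both $B(q)/q$ and $B'(q)$ are at most
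$$\ell(q)m(\lambda)1\{\lambda>1\}\le\ell(q)m(K)1\{\lambda>1\}+i_*/K .$$
If $\lambda>1$, then $q\ge\sigma/\ell(2)$, so $\ell(q)$ is uniformly small. Let $\sigma\to\infty$ and then $K\to\infty$.

(ii) Put $y(q)=q\ell(q)^2/\sigma^2$ and $U=\int_2^ny(q)\,dq/q$. We must show that $U\to0$. Fix $K\ge1\vee4i_*$, and choose $K'$ such that $m(\lambda)\le h(\lambda)/K^2$ for $\lambda>K'$.

Where $\lambda(q)\le K'$ we have $\ell(q)\le\ell(2)\wedge(2K'\sigma/q)$. This region contributes at most $4\ell(2)K'/\sigma$ to $U$.

Where $\lambda(q)>K'$ we have $q\ge2K$, provided σ is large. Put $\delta=\ell(q)/\ell(q/K)$. From (2), (3) and $\lambda^2\ge qy(q)/4$,
$$\delta\le\ell(q)\,m(q/K)\le\frac{i(q)}{K^2}+\frac{4i(q)}{Ky(q)} .$$
Monotonicity of $g$ gives $\delta\ge1/(2K)$, so the first term on the right is at most $\delta/2$. Hence $y(q)\le8i(q)/(K\delta)$. Since $\delta^2=y(q)/(Ky(q/K))$, this gives
$$y(q)\le\big(8K^{-1/2}i(q)\big)^{2/3}y(q/K)^{1/3}\le6K^{-1/2}i(q)+\tfrac13y(q/K).$$
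Integrating against $dq/q$,
$$U\le4\ell(2)K'/\sigma+6\bar IK^{-1/2}+U/3 .$$
As $U$ is finite, the claim follows by letting $\sigma\to\infty$ and then $K\to\infty$.

(iii) Write $v=v_n$. We may assume $v(\varepsilon)\ge2$. By monotonicity, $\frac\varepsilon2h(g(v(\varepsilon/2))/\sigma)\le\bar I$. Thus $g(v(\varepsilon/2))=O(\sigma)$. Also
$$\frac\varepsilon2=\int_{v(\varepsilon)}^{v(\varepsilon/2)}\frac{g(q)}{q(q-1)}\,dq\le\frac{g(v(\varepsilon/2))}{v(\varepsilon)-1},$$
so $v(\varepsilon)=O(\sigma)$. The other two claims follow from $\ell(\infty)=0$, from $g(q)\le q\ell(q)$, and from $\int_\varepsilon^\infty g(v)^2dt\le\int_2^{v(\varepsilon)}q\ell(q)^3dq$. ∎

## 3. The block-counting process

Take $s=0$, reverse time, and let $N_t$ be the right-continuous version of $N_t^{n,0}$. In integrals against Π and in sums over atoms, $k$ denotes the state just before the atom and $J=J(k,A)$. For $k\ge2$,
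$$\int J^2\,d\rho\le|\Lambda|k^2,\qquad\int\big(J-(k-1)x\big)^2d\rho\le C\mu(k). \tag{4}$$
Indeed, under $\mathrm{Ber}_x$ we have $\mathbb EJ^2\le k(k-1)x^2$. Moreover $J-(k-1)x$ differs from a centred binomial variable by at most 1. Hence $\mathbb E(J-(k-1)x)^2\le C(kx\wedge k^2x^2)$. On the other hand, the expression in (1) with $q=k$ is at least $(kx\wedge k^2x^2)/16$, as one sees by restricting to $y\le1/(2(1\vee kx))$. The pairwise part of ρ is immediate.

**Lemma 7.** *Let $\Phi\ge0$ on $[2,\infty)$ satisfy $\Phi(q)\le C_0\Phi(q')$ whenever $q/q'\in[\frac12,2]$. For $n\ge4$ and $2\le p\le n$,*
$$\mathbb E\int_0^\infty\Phi(N_t)1\{N_t\ge p\}\,dt\le C\int_{2\vee(p/2)}^n\frac{\Phi(q)}{\mu(q)}\,dq,$$
*where $C$ depends only on $C_0$.*

*Proof.* The jumps made from states in $[2^j,2^{j+1})$ have total size at most $2^{j+1}$. The expected time spent in these states is therefore at most $2^{j+1}/\mu(2^j)$. Summing over the dyadic intervals that meet $[p,n]$ gives the bound with upper limit $2n$. Finally, $\int_n^{2n}\Phi/\mu\le C\int_{n/2}^n\Phi/\mu$. ∎

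For $0<\eta\le1/2$ let
$$G(\varepsilon,\eta)=\Big\{\sup_{t\le\varepsilon}|N_t/v_n(t)-1|\le\eta,\quad\sum_{t\le\varepsilon}(J/k)^2\le\eta^2\Big\}.$$
We always take $n\ge5$, and ε so small that $v_5(\varepsilon)\ge4$. Then $N_\varepsilon\ge2$ on this event.

**Lemma 8.** *For fixed η, $\inf_n\mathbb P(G(\varepsilon,\eta))\to1$ as $\varepsilon\downarrow0$.*

*Proof.* This is the comparison argument of [BBL1]. With $r(y)=-\log(1-y)-y$,
$$\log N_t=\log n-\int_0^t\frac{\mu(N_u)}{N_u}\,du+\zeta_t,\qquad\zeta_t=-\int_0^t\frac Jk\,d\tilde\Pi-\sum_{u\le t}r(J/k). \tag{5}$$
By (4), $\mathbb E\sum_{t\le\varepsilon}(J/k)^2\le|\Lambda|\varepsilon$. Also $r(y)\le y^2$ for $y\le1/2$. With Doob's inequality, this shows that $\zeta^*=\sup_{t\le\varepsilon}|\zeta_t|$ tends to 0 in probability, uniformly in $n$.

The function $\log v_n$ satisfies (5) without ζ, and $\mu(q)/q$ is nondecreasing. So the continuous function $\log(N_t/v_n(t))-\zeta_t$ starts at 0, is nonincreasing while above $\zeta^*$, and is nondecreasing while below $-\zeta^*$. Hence $|\log(N_t/v_n(t))|\le2\zeta^*$ on $[0,\varepsilon]$. ∎

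### An exact decomposition

Suppose that $B(q)/q\le1/2$ and $B'(q)\le1/2$ on $[2,n]$. Put
$$w(q)=\frac q{q-B(q)}\in[1,2],\qquad F(q)=\int_1^qw(u)\ell(u)\,du .$$
Then $F(n)=c_n$, $F(1)=0$, and $|F''(q)|\le C\ell(q)/q$ almost everywhere on $(2,n)$. With $w,\ell,g$ evaluated at $k$, define
$$M_t=\int_0^tw\ell\,\big(J-(k-1)x\big)\,d\tilde\Pi,\qquad S_t=\int_0^tw\,(gx\wedge\sigma)\,d\tilde\Pi,\qquad P_t=\int_0^tw\,(gx-\sigma)_+\,d\Pi,$$
$$R_t=\sum_{u\le t}\big(F(k-J)-F(k)+w\ell J\big).$$
The three integrands add up to $w\ell J$. Moreover $w(k)\big(\ell(k)\mu(k)-B(k)\big)=k1\{k\ge2\}$. Therefore
$$D_t:=\int_0^tN_u1\{N_u\ge2\}\,du+F(N_t)-F(n)=R_t-M_t-S_t-P_t. \tag{6}$$
We also have
$$L_n-c_n=D_\varepsilon+L_{N_\varepsilon}(-\varepsilon)-F(N_\varepsilon), \tag{7}$$
where $(L_j(-\varepsilon))_{j\geq1}$ is independent of $N_\varepsilon$.

By (4) and the definition of $h$,
$$\mathbb E[M]_\varepsilon\le C\,\mathbb E\int_0^\varepsilon(\ell^2\mu)(N_t)\,dt,\qquad\frac{\mathbb E[S]_\varepsilon}{\sigma^2}+\mathbb P(P_\varepsilon>0)\le C\,\mathbb E\int_0^\varepsilon h\big(g(N_t)/\sigma\big)\,dt, \tag{8}$$
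where $[\,\cdot\,]$ is the quadratic variation. On $G(\varepsilon,\eta)$ every jump has $J\le k/2$ and ends at a state $\ge2$. On this event, Taylor's formula and the Cauchy–Schwarz inequality give
$$|R_\varepsilon|\le C\sum_{t\le\varepsilon}\ell(k)J\cdot\frac Jk\le C\eta\big([M]_\varepsilon^{1/2}+[S]_\varepsilon^{1/2}+P_\varepsilon\big). \tag{9}$$

## 4. Proof of Theorem 3

Since (T) fails, $a=0$. By stationarity we take $s=0$ and write $Y_n=Y_n(0)$.

**(a)** Let $I_n(\sigma_n)\le\bar I$. Since $I_n(\sigma)\ge(1\wedge\sigma^{-2})I_n(1)$ and $I_n(1)\to\infty$, we have $\sigma=\sigma_n\to\infty$. By Lemma 6(i), $w\to1$ uniformly on $[2,n]$, and (6) applies for large $n$. Write $v=v_n$ and
$$S_t^\circ=\int_0^t\big(g(v(u))x\wedge\sigma\big)\,d\tilde\Pi,\qquad P_t^\circ=\int_0^t\big(g(v(u))x-\sigma\big)_+\,d\Pi .$$
Then $Y_n=S_\infty^\circ+P_\infty^\circ$ and $\mathbb E(S_\infty^\circ)^2\le\bar I\sigma^2$.

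Fix η, and choose ε so that $G=G(\varepsilon,\eta)$ has probability at least $1-\eta$ for every $n$.

*Times after ε.* On $G$, Lemma 6(iii) gives $N_\varepsilon\le2v(\varepsilon)=O(\sigma)$. By Lemma 7, $\mathbb EL_j+F(j)\le Cf(j\vee4)$ for $j\le n$, and $f(j)=o(j)$. So the last two terms of (7) are $o_P(\sigma)$ on $G$. Lemma 6(iii) also gives $Y_n=S_\varepsilon^\circ+P_\varepsilon^\circ+o_P(\sigma)$.

*Sampling noise.* By (8), Lemma 7 and Lemma 6(ii), $\mathbb EM_\varepsilon^2=\mathbb E[M]_\varepsilon=o(\sigma^2)$. By (8) and Lemma 7, $\mathbb E[S]_\varepsilon\le C\bar I\sigma^2$.

*Replacing $N$ by $v$.* Suppose that $k,v\ge2$, $|k/v-1|\le\eta$ and $w(k)\le1+\eta$. The ratio $g(k)/g(v)$ lies between 1 and $k/v$. Hence
$$\big|w(k)(g(k)x\wedge\sigma)-(g(v)x\wedge\sigma)\big|\le3\eta\,(g(v)x\wedge\sigma),$$
$$\big|w(k)(g(k)x-\sigma)_+-(g(v)x-\sigma)_+\big|\le3\eta\,g(v)x\,1\{g(v)x>\sigma/2\}.$$
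Insert the predictable indicator of $\{|k/v-1|\le\eta\}$ into the integral defining $S_\varepsilon-S_\varepsilon^\circ$. This does not change its value on $G$, and by the first bound the result has $L^2$ norm at most $3\eta\sigma\bar I^{1/2}$.

Let $H$ be the number of atoms with $g(v(t))x>\sigma/2$, so that $\mathbb EH\le4\bar I$. By the second bound, on $G$,
$$|P_\varepsilon-P_\varepsilon^\circ|\le3\eta\,(P_\infty^\circ+\sigma H),\qquad\text{and}\quad P_\infty^\circ\le|Y_n|+|S_\infty^\circ| .$$

Combining these estimates with (6), (7) and (9), we obtain on $G$
$$|L_n-c_n+Y_n|\le C\eta\,\big(\sigma\,\Xi_n+|Y_n|\big)+o_P(\sigma),$$
where $\Xi_n\ge0$, $\mathbb E\,\Xi_n\le C$, and $C$ does not depend on η, ε or $n$. Now $\mathbb P(\Xi_n>\eta^{-1/2})\le C\eta^{1/2}$. Since η is arbitrary, (a) follows.

**A consequence of (a).** *If $I_n(\sigma_n)\le\bar I$ and $(L_n-b_n)/\sigma_n$ is tight, then $Y_n/\sigma_n$ is tight.*

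Indeed, $\mathbb P(P_\infty^\circ=0)\ge e^{-\bar I}$. By Chebyshev's inequality, $|Y_n|\le C\sigma_n$ with probability at least $e^{-\bar I}/2$. By (a) and the assumed tightness, $(c_n-b_n)/\sigma_n$ is then bounded. Using (a) again, $|Y_n|/\sigma_n\le O_P(1)+o_P(1)\,|Y_n|/\sigma_n$, which gives tightness.

**(b)** The function $I_n$ is continuous, with limits $\infty$ at 0 and 0 at $\infty$. So $\sigma_n$ exists. The variable $Y_n/\sigma_n$ is infinitely divisible, and its Lévy measure $\kappa_n$ satisfies $\int(1\wedge y^2)\kappa_n(dy)=I_n(\sigma_n)=1$. Hence
$$\int_0^1-\log\big|\mathbb Ee^{i\theta Y_n/\sigma_n}\big|\,d\theta=\int\Big(1-\frac{\sin y}y\Big)\kappa_n(dy)\ge\frac17 .$$
Suppose that $(L_n-b_n)/\sigma_n\to0$ in probability. By (a) and its consequence, $Y_n/\sigma_n$ is a deterministic sequence plus $o_P(1)$. The modulus of its characteristic function then tends to 1 uniformly on $[0,1]$, a contradiction.

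**(c)** Let $I_n(\sigma_n^*)=1$. By (b), $\sigma_n/\sigma_n^*$ cannot tend to 0 along any further subsequence. Thus $I_n(\sigma_n)\le1\vee(\sigma_n^*/\sigma_n)^2$ is bounded, and the consequence of (a) applies. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1 Proof of Theorem 1

**1 ⇒ 2.** Since $h(g(q))\ge h(g(2))>0$, condition (T) implies $\int^\infty dq/\mu<\infty$. So Λ is dust-free and comes down from infinity. For $\sigma\ge1$, $I_n(\sigma)$ is bounded by the integral in (T). By Lemma 6 we can fix a single σ such that $B(q)/q\le1/2$ and $B'(q)\le1/2$ on $[2,\infty)$. The same lemma gives $\int_2^\infty\ell^2<\infty$. Define $F$ and $c_n=F(n)$ with this σ.

The function $\Phi=\ell^2\mu+h(g/\sigma)$ satisfies $\int_2^\infty\Phi/\mu<\infty$. By Lemma 7, for $p\ge4$,
$$\sup_n\mathbb E\int_0^\varepsilon\Phi(N_t)\,dt\le\varepsilon\max_{k\le p}\Phi(k)+C\int_{p/2}^\infty\frac{\Phi}{\mu}.$$
So the left side tends to 0 as $\varepsilon\downarrow0$. By (6), (8), (9) and Lemma 8, $D_\varepsilon\to0$ in probability, uniformly in $n$.

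For fixed ε we have $N_\varepsilon^{n,0}=N_\varepsilon^{\infty,0}$ for all large $n$, so the last two terms of (7) are eventually constant in $n$. Hence $L_n-c_n$ is Cauchy in probability. The same holds at every time $s$, and the limit is stationary.

**2 ⇒ 3** is immediate.

**3 ⇒ 1.** If Λ is dust-free and (T) fails, Theorem 3(c) with $\sigma_n=1$ contradicts $I_n(1)\to\infty$.

If Λ has dust, the total merger rate $\lambda_n$ of $n$ lineages is at most $\int(1\wedge nx)\,\nu(dx)=o(n)$. The length accumulated before the first merger is exponential with mean $n/\lambda_n$ and is independent of the remaining length. So $L_n$ has a density bounded by $\lambda_n/n\to0$, and statement 3 fails. ∎

### 5.2 Theorem 2: unbounded paths

Choose a deterministic subsequence along which $L_n(s)-c_n$ converges a.s. for each rational $s$. For any configuration of atoms, define $W(s)$ as the lower limit along this subsequence.

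Add to Π one atom $(\tau,x,A)$, with τ and $x>0$ fixed and $A\sim\mathrm{Ber}_x$ independent of Π. Let $W^+$ be the resulting process. For rational $s>\tau$ put $k=N^{\infty,s}_{s-\tau}$ and $k'=k-J(k,A)$. Then
$$W^+(s)=W(s)+\big(L_{k'}(\tau)-F(k')\big)-\big(L_k(\tau)-F(k)\big)-\big(F(k)-F(k')\big).$$
The pair $(k,k')$ is independent of $(L_j(\tau))_j$. By Theorem 1, the first three terms are therefore tight as $s\downarrow\tau$. Meanwhile $k\to\infty$ and $J/k\to x$.

If $a=0$, then $k\ell(k)\to\infty$, so $F(k)-F(k')\ge(J-1)\ell(k)\to\infty$. If $x=1$, then for any value of $a$ we have $F(k)-F(k')=F(k)\ge g(2)\log(k-1)\to\infty$. In both cases $W^+(s)\to-\infty$ in probability, so a.s. $\liminf W^+(s)=-\infty$ as $s\downarrow\tau$ along the rationals.

By the Mecke formula, $W$ itself a.s. has this property at every atom of Π when $a=0$, and at every atom with $x=1$ in general. When $a=0$, (T) forces ν to be infinite, so the times of the atoms are dense. These conclusions involve only rational times, so they hold for every version of $W$.

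### 5.3 Theorem 2: càdlàg paths

Assume $a>0$ and $\Lambda(\{1\})=0$. Let ξ be the càdlàg process with increments
$$\xi_s-\xi_u=X_s-X_u+\sum_{(t,x,A):\,u<t\le s}r(x).$$
Let $\zeta^{n,s}$ be the process in (5) for the chain $N^{n,s}$.

**Claim.** *Almost surely, for every bounded interval there are finite $C$ and $k_0$ such that, for all $n$ and all $u<s$ in the interval with $N^{n,s}_{s-u}\ge k_0$,*
$$\big|\zeta^{n,s}_{s-u}+\xi_s-\xi_u\big|\le C\,\big(N^{n,s}_{s-u}\big)^{-1/4}. \tag{10}$$

*Proof.* Put $M^*=\int(J/k-x)\,d\tilde\Pi$. This equals $\sum J/k-\int\mu(N)/N$ minus an increment of $X$, so it is defined simultaneously for all starting times and states.

Start a chain at a fixed time in state $j\ge4$, and let τ be the first time it is below $j/2$. From any state in $[j/2,j]$ the expected exit time is at most $j/\mu(j/2)\le C/j$. By the Markov property, $\mathbb E\tau^8\le Cj^{-8}$. Binomial moments give $\mathbb E|J-kx|^{16}\le C((kx)^2+(kx)^8)$ under $\mathrm{Ber}_x$. Hence
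$$\int(J/k-x)^2d\rho\le C,\qquad\int|J/k-x|^{16}d\rho\le Ck^{-8}.$$
The inequalities of Kunita and of Burkholder–Davis–Gundy now give
$$\mathbb E\Big(\sup_{t\le\tau}|M_t^*|+[M^*]_\tau^{1/2}\Big)^{16}\le Cj^{-8}.$$
Call the chain *bad* if the quantity in parentheses exceeds $j^{-1/4}$. This has probability at most $Cj^{-4}$.

Call an atom a *$j$-atom* if $J(j,A)\ge1$. These occur at rate at most $Cj^2$. Consider the chains started in state $j$ immediately before a $j$-atom in a given bounded interval. By the Mecke formula and the Borel–Cantelli lemma, for all large $j$ none of them is bad.

Any chain that is in state $j$ coincides, from that moment on, with such a chain which has not yet left $j$: take the nearest $j$-atom in the forward direction. All the atoms needed here lie in a bounded interval, because an atom with $\{1,2\}\subset A$ is a $j$-atom for every $j\ge2$.

Now split the path of $N^{n,s}$ on $[0,s-u]$ into successive stretches, each ending when the state falls below half of its value at the start of the stretch. Summing a geometric series gives
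$$|M^*_{s-u}|+[M^*]_{s-u}^{1/2}\le C\big(N^{n,s}_{s-u}\big)^{-1/4}.$$
In a bounded interval, $\sum x^2<\infty$ and all $x$ are bounded away from 1. If $k_0$ is large, the last display shows that the values $J/k$ along the path are also bounded away from 1. Thus
$$|r(J/k)-r(x)|\le C\,|J/k-x|\,\big(|J/k-x|+x\big).$$
Summing over atoms and using the Cauchy–Schwarz inequality proves (10). ∎

Let $s$ range over a compact interval. For $\varepsilon=1/2,1/3,\dots$ put
$$u(s)=\varepsilon(\lfloor s/\varepsilon\rfloor-1),\qquad k_\varepsilon(s)=N^{\infty,s}_{s-u(s)} .$$
On each interval where $u$ is constant, $k_\varepsilon$ is a supremum of nonincreasing right-continuous functions, and it is a.s. finite at the left endpoint. So $k_\varepsilon$ is finite and càdlàg.

Moreover $\inf_sk_\varepsilon(s)\to\infty$ as $\varepsilon\to0$. To see this, fix $j$ and a time $t_0$. Every set $A$ has infinite complement, so there is an $n\geq j$ that the atom at $t_0$, if there is one, maps to at least $j$. A neighbourhood of $t_0$ contains no other $n$-atom. Compactness finishes the argument.

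Define $\Gamma(\log q)=q\ell(q)=g(q)+\ell(q)$ for $q\ge2$. Since $a>0$, the function Γ is bounded and has finite total variation on $[\log2,\infty)$. It is the derivative of $y\mapsto f(e^y)$.

Take ε small, fix $s$, and take $n$ so large that $N^{n,s}_{s-u(s)}=k_\varepsilon(s)$. Write (5) as $\log N_t=y_t+\zeta_t$, where $y_0=\log n$ and $y'_t=-\mu(N_t)/N_t$. By (10), $|\zeta_t|\le C$ for $t\le s-u(s)$, with $C$ independent of $s$, $n$ and ε. Hence
$$\int_0^{s-u(s)}N_t\,dt=\int_0^{s-u(s)}\Gamma(y_t+\zeta_t)\,(-dy_t)=f(n)-f\big(e^{y_{s-u(s)}}\big)+E,$$
where $|E|$ is at most $2C$ times the variation of Γ on $[\log k_\varepsilon(s)-2C,\infty)$. By (10) again,
$$y_{s-u(s)}=\log k_\varepsilon(s)+\xi_s-\xi_{u(s)}+O\big(k_\varepsilon(s)^{-1/4}\big).$$
Consequently the càdlàg processes
$$W^\varepsilon(s)=L_{k_\varepsilon(s)}(u(s))-f\big(k_\varepsilon(s)\,e^{\xi_s-\xi_{u(s)}}\big)$$
satisfy, almost surely,
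$$\lim_{\varepsilon\to0}\ \sup_s\ \limsup_{n\to\infty}\big|L_n(s)-f(n)-W^\varepsilon(s)\big|=0 .$$
So $L_n(s)-f(n)$ converges for every $s$. The limit is a locally uniform limit of càdlàg functions, hence càdlàg. It differs from a version of $W$ by a constant. This completes the proof of Theorem 2. ∎

## 6. Proof of Corollary 4

Integration by parts gives
$$\mu(q)=q\int_0^1\big(1-(1-x)^{q-1}\big)\bar\nu(x)\,dx,\qquad h(\lambda)=2\lambda^2\int_0^{1/\lambda}x\bar\nu(x)\,dx .$$
By Karamata's theorems, both functions are regularly varying with index α, and
$$h(\lambda)\sim\frac{2}{2-\alpha}\,\bar\nu(1/\lambda),\qquad\mu(q)\sim\frac{\Gamma(2-\alpha)}{\alpha-1}\,\bar\nu(1/q)\quad\text{if }\alpha>1, \tag{11}$$
where Γ now denotes Euler's function. The integrand in (T) has index $\alpha(2-\alpha)-\alpha=\alpha-\alpha^2$. So (T) holds for $\alpha>\varphi$, fails for $\alpha<\varphi$, and reduces to the stated test for $\alpha=\varphi$.

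*Centring.* Let $\alpha>1$. Then $\int(\lambda x-1)_+\nu(dx)\le Ch(\lambda)$ for all λ, so $d_n\le C\sigma I_n(\sigma)$. Also
$$c_n-f(n)=\int_2^n\frac{w(q)B(q)}{\mu(q)}\,dq .$$
Under (T), with σ fixed, this converges. That proves (b) and the convergent case of (c). In the setting of Theorem 3(a) it equals $d_n+o(\sigma_n)$. Thus, whenever $Y_n/\sigma_n$ is tight,
$$L_n(s)=f(n)-\big(Y_n(s)-d_n\big)+o_P(\sigma_n). \tag{12}$$

*Part (a).* Put $T_n=\ell(n)$, $\sigma_n=g(n)x_n$ and $\hat g_n(t)=g(v_n(T_nt))/g(n)$. The function $u_n(t)=v_n(T_nt)/n$ solves $u_n'=-\mu(nu_n)/\mu(n)$. It converges locally uniformly to the solution of $u'=-u^\alpha$, $u(0)=1$. Hence $\hat g_n\to u^{2-\alpha}=g_\alpha$ locally uniformly.

Potter's bounds, together with $h(\lambda)\le|\Lambda|\lambda^2$, give $h(y\lambda)\le C_\delta\,y^{\alpha-\delta}h(\lambda)$ for $y\le1\le\lambda$. Apply Potter's bounds also to $g$ and μ. For any small $\delta'>0$ and any $z\le1$, the part of $I_n(\sigma_n)$ coming from $q\le zn$ is then at most
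$$C\,T_nh(1/x_n)\int_0^zy^{\alpha-\alpha^2-\delta'}dy\le C\,z^{1+\alpha-\alpha^2-\delta'}. \tag{13}$$
In particular $I_n(\sigma_n)$ is bounded.

The points $(t/T_n,x/x_n)$ form a Poisson measure $\Pi_n$ whose intensity converges to $dt\,\alpha y^{-1-\alpha}dy$, and
$$\frac{Y_n(T_ns)}{\sigma_n}=\int_{t\le s}\big(\hat g_n(s-t)y\wedge1\big)\,d\tilde\Pi_n+\int_{t\le s}\big(\hat g_n(s-t)y-1\big)_+\,d\Pi_n .$$
Restricted to $s-t\le K$ and $y\ge\eta$, these integrals converge in law, jointly for finitely many $s$. On the rest of the domain, the variance of the first integral and the expected number of nonzero terms of the second are both bounded by the integral of $(\hat g_ny\wedge1)^2$ against the intensity.

For $s-t>K$ this bound is uniformly small when $K$ is large, by (13). For $s-t\le K$ and $y<\eta$ its upper limit is at most $CK\eta^{2-\alpha}$. So the full integrals converge to the same expressions with $g_\alpha$ and the limiting Poisson measure.

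This limit is $\int_{-\infty}^s g_\alpha(s-t)\,d\mathcal S_t$ plus a constant. If $\alpha>1$, the constant is $\iint(g_\alpha(t)y-1)_+\,\alpha y^{-1-\alpha}dy\,dt$. It equals $\lim d_n/\sigma_n$, by Karamata's theorem, the bound $\int(\lambda x-1)_+\nu(dx)\le Ch(\lambda)$, and (13). Theorem 3(a) and (12) finish the proof of (a).

*Part (c), divergent case.* Let $I_n(\sigma_n)=1$ and $\lambda_t=g(v_n(t))/\sigma_n$. For fixed $K$ and ε, Lemma 6(iii) gives
$$\int_0^\infty h(\lambda_t)1\{\lambda_t\le K\}\,dt\le\varepsilon h(K)+o(1).$$
So the probability measure $h(\lambda_t)\,dt$ concentrates on large values of $\lambda_t$. For fixed $y$, the ratio $\bar\nu(y/\lambda)/h(\lambda)$ is bounded, and it tends to $(1-\alpha/2)y^{-\alpha}$ as $\lambda\to\infty$. Thus the Lévy measure of $Y_n/\sigma_n$ satisfies $\kappa_n((y,\infty))\to(1-\alpha/2)y^{-\alpha}$.

In the same way, $d_n/\sigma_n=\int(y-1)_+\kappa_n(dy)$ converges to the corresponding integral of the limit measure. That measure integrates $1\wedge y^2$ to 1, as does each $\kappa_n$, so no Gaussian part appears. Now apply (12). ∎

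**The Kersting–Wakolbinger conjecture.** In [KW], for $1<\alpha<\varphi$, a sequence $a_n$ is chosen with
$$\mathsf L(n/a_n)\,a_n^{-\alpha}\sim\Gamma(2-\alpha)\,\mathsf L(n)/n .$$
By (11) we can take $x_n=(\alpha-1)^{1/\alpha}a_n/n$. Also $\int_0^\infty g_\alpha^\alpha=1/(1+\alpha-\alpha^2)$. So Corollary 4(a) gives
$$\frac{L_n-\int_2^nq\,\mu(q)^{-1}dq}{a_nn^{1-\alpha}/\mathsf L(n)}\ \Longrightarrow\ -\frac{(\alpha-1)^{1+1/\alpha}}{(1+\alpha-\alpha^2)^{1/\alpha}\,\Gamma(2-\alpha)}\,\mathcal S_1 .$$
This is the conjectured statement, with the conjectured constant.

## 7. Proof of Theorem 5

We use two published facts.

* By [CD], $0<Z_0<\infty$ a.s., and $\mathcal M_r/c(r)\to Z_0$ in probability as $r\downarrow0$.
* By [ADH, Theorem 1.1(i)], $(\mathcal M_{-t})_{t<0}$ is a pure birth process started from 0 at $-\infty$. At time $-r$ it jumps from $m$ to $m+j$, $j\geq1$, at rate $(m+j+1)p_r(j)/c$, where $c=c(r)$ and
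$$p_r(j)=\frac{c^{j+1}|\Psi^{(j+1)}(c)|}{(j+1)!}=\beta c^21\{j=1\}+\int\mathbb P\big(\mathrm{Poi}(cx)=j+1\big)\,\pi(dx).$$

Put $U_t=\mathcal M_{-t}/c(-t)$ for $-1\le t<0$. We realise the births with two independent Poisson measures. The first, $\mathcal N$, has intensity $dt\,p_{-t}(j)\,du$ on $u>0$, and an atom produces $j$ births if $u\le U_{t-}$. The second has intensity $dt\,(j+1)p_{-t}(j)/c$, and every atom produces $j$ births. Since $\sum_jjp_r(j)=\Psi_0(c)$ and $c'=-\Psi(c)$,
$$dU_t=dK_t-bU_t\,dt+dH_t,\qquad K_t=\int_{(-1,t]}\frac jc\,1\{u\le U_{s-}\}\,\tilde{\mathcal N}(ds,dj,du),$$
where $H$ sums $j/c$ over the atoms of the second measure.

**Estimates.** Let $\chi(y)=y\wedge y^2$. We claim that
$$\sum_jp_r(j)\,\chi(\theta j/c)\asymp\Psi_0(\theta)\qquad(0<\theta\le c), \tag{14}$$
with absolute constants, and that the upper bound holds for all $\theta>0$.

Let $J=(\mathrm{Poi}(cx)-1)_+$. Then $\mathbb EJ\le cx$ and $\mathbb EJ^2\le c^2x^2$, so $\mathbb E\chi(\theta J/c)\le\chi(\theta x)$. For the reverse bound, use $\mathbb P(J\ge1)\ge c^2x^2/(2e)$ when $cx<1$. When $cx\ge1$, use $\mathbb EJ\ge cx/e$ and the Paley–Zygmund inequality. As $e^{-y}-1+y\asymp\chi(y)$, (14) follows. It implies
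$$\sum_j\frac{(j+1)p_r(j)}c\,\Big(1\wedge\frac{\theta j}c\Big)\le C\,\frac{\Psi_0(\theta)}\theta. \tag{15}$$

We also use a standard fact. If ϕ is predictable and $\chi(|\phi|)$ has a.s. finite integral against the intensity, then $\int\phi\,d\tilde{\mathcal N}$ converges a.s. If that integral is at most δ, then $\int\phi\,d\tilde{\mathcal N}$ has $L^1$ norm at most $\sqrt\delta+2\delta$.

By (15) with $\theta=1$, $H_{0-}$ is finite. Given $H$, the process $e^{bt}U_t+\int_{(t,0)}e^{bs}dH_s$ is a nonnegative local martingale. So $U_t$ converges a.s. as $t\uparrow0$, necessarily to $Z_0$, and $U$ is a.s. bounded. The variable $\mathcal L_1$ is finite, and integration by parts gives
$$\mathcal L_\varepsilon=\mathcal L_1-\int_{(-1,0)}\gamma(|t|\vee\varepsilon)\,dU_t. \tag{16}$$

**The convergent case.** If $\int_0^1\Psi(\gamma)<\infty$, then γ, $\Psi_0(\gamma)$ and $\Psi_0(\gamma)/\gamma$ are all integrable on $(0,1)$. By (14) and (15), $V_t=\int_{(-1,t]}\gamma(|s|)\,dU_s$ converges a.s. as $t\uparrow0$. The integral in (16) equals
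$$V_{-\varepsilon}+\int_{(-\varepsilon,0)}\frac{\gamma(\varepsilon)}{\gamma(|t|)}\,dV_t .$$
The last integrand is nonincreasing, with values in $[0,1]$. By integration by parts, the last term is at most $\sup_{-\varepsilon\le t<0}|V_t-V_{-\varepsilon}|$ in absolute value, and this tends to 0. So $\mathcal L_\varepsilon$ converges a.s.

**The divergent case.** Now $\int_0^1\Psi_0(\gamma)=\infty$. Choose $\sigma_\varepsilon$ such that $\theta(r)=\gamma(r\vee\varepsilon)/\sigma_\varepsilon$ satisfies $\int_0^1\Psi_0(\theta(r))\,dr=1$. Since $\Psi_0(\lambda)/\lambda^2$ is nonincreasing, $\sigma_\varepsilon\to\infty$. For small ε we have $\theta\le\gamma\le c$, and $\theta\to0$ uniformly away from $r=0$.

The ratio $\Psi_0(\lambda)/\lambda$ tends to 0 at 0 and to $\infty$ at $\infty$. Splitting the range of θ at a large constant therefore gives $\int_0^1\theta\to0$ and $\int_0^1\Psi_0(\theta)/\theta\to0$. By (14) and (15), for each fixed $\delta>0$,
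$$\Theta_\varepsilon:=\int_{(-1,0)}\theta(|t|)\,dU_t=\int_{(-\delta,0)}\theta(|t|)\,dK_t+o_P(1).$$
Let $\mathcal K$ be the last integral with $U_{t-}$ replaced by $U_{-\delta}$ in the definition of $K$. On the event $\{\sup_{-\delta\le t<0}|U_t-U_{-\delta}|\le\eta\}$, with $\eta<1$, the difference of the two integrals coincides with a compensated integral of $L^1$ norm at most $C\sqrt\eta$.

Given $U_{-\delta}=u$, the exponential formula and (14) give
$$\log\mathbb Ee^{-\mathcal K}\asymp u,\qquad\log\mathbb Ee^{-2\mathcal K}\asymp u$$
for all small ε, with constants independent of δ. Choose $u_0>0$ such that $\mathbb P(u_0\le U_{-\delta}\le1/u_0)\ge1/2$ for all small δ. The Paley–Zygmund inequality for $e^{-\mathcal K}$ gives a constant $\kappa>0$, independent of δ, such that $\mathbb P(\mathcal K\le-\kappa)\ge\kappa$ for small ε.

Taking η small and then δ small, we obtain
$$\liminf_{\varepsilon\downarrow0}\mathbb P(\Theta_\varepsilon\le-\kappa/2)\ge\kappa/2 .$$
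By (16), $\mathcal L_\varepsilon=\mathcal L_1-\sigma_\varepsilon\Theta_\varepsilon$. Since $\sigma_\varepsilon\to\infty$, $\mathcal L_\varepsilon$ is not tight along any sequence. ∎
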